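\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[matrix,arrow]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\step}[1]{\par\smallskip\noindent\emph{(#1)}\par\nobreak\noindent}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathscr F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\DWM}{DWM_{eff}(k)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Spec}{Spec}
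\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\chr}{char}

\begin{document}
\title{$Witt$-motives of singular schemes over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $Witt$-motive $WM(X)$ is considered for any separated scheme $X$ of finite type over a field $k$. It is shown to satisfy descent for abstract blow-ups in every characteristic, including $2$. For any field with $\chr k\ne2$, the isomorphism
$$\Hom_{\DWM}(WM(X),\F[i])\simeq H^i_{cdh}(X,\F^\natural)$$
is proved for all $X$ and all homotopy invariant sheaves $\F$ with $Witt$-transfers, where $\F^\natural$ is the canonical extension of $\F$ to singular schemes. This extends Druzhinin's theorem on smooth varieties. In characteristic $2$ the formula is proved over perfect fields for $\dim X\le3$, and it is disproved over every imperfect field.
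\end{abstract}

\section{Introduction.}

This paper concerns the basic property of effective $Witt$-motives, which is the computation of morphisms from the motive of a scheme to a homotopy invariant sheaf.

A $Witt$-correspondence from a smooth scheme $T$ to a scheme $X$ is the Witt class of a coherent sheaf on $T\times X$ that is finite and flat over $T$ and carries a unimodular symmetric form. From these correspondences Druzhinin \cite{D1} constructed the category of effective $Witt$-motives over a perfect field $k$ with $\chr k\neq2$. He proved that
\begin{equation}\label{old}
\Hom(WM(X),\F[i])\simeq H^i_{Nis}(X,\F)
\end{equation}
for smooth affine $X$ and homotopy invariant sheaves $\F$ with $Witt$-transfers. All smooth $X$ are treated in \cite{D2}. For smooth $X$ the hypotheses on the field can now be relaxed by means of theorems on framed presheaves \cite{GP,DP,DK,Ga}, as we recall in section~\ref{s:cor}.

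The essential remaining hypothesis is the smoothness of $X$. For Voevodsky's motives the analogue of \eqref{old} for singular $X$ involves cdh cohomology. It is proved in \cite{FV,V} under resolution of singularities, and in \cite{Ke} after inverting the characteristic. We know of no such result for $Witt$-correspondences. They present a difficulty of their own: a cycle extends over a closed subset by taking the closure, but a flat module with a unimodular form does not.

Let $k$ be any field, and let all schemes be separated and of finite type over $k$. In characteristic $2$ the forms are symmetric bilinear forms. We denote by $\DWM$ the localization of the derived category of Nisnevich sheaves with $Witt$-transfers on $Sm_k$ at the projections $T\times\A^1\to T$. For any scheme $X$ let $WM(X)$ be the image of $WCor_{Nis}(-,X)$ in it. In the setting of \cite{D1} this gives the groups \eqref{old}. A sheaf $\F$ with $Witt$-transfers extends to all schemes by
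$$\F^\natural(X)=\Hom(WCor(-,X),\F).$$
Our main result is

\begin{introthm}\label{A}
Let $X$ be a scheme and $\F$ a homotopy invariant Nisnevich sheaf with $Witt$-transfers. Assume that $\chr k\ne2$, or that $k$ is perfect of characteristic $2$ and $\dim X\le3$. Then $\F^\natural$ is a cdh sheaf, and there are natural isomorphisms
$$\Hom_{\DWM}(WM(X),\F[i])\simeq H^i_{cdh}(X,\F^\natural).$$
If $k$ is perfect and $\chr k\neq 2$, then $\F^\natural(X)=\varprojlim\F(T)$, the limit being taken over all $T\to X$ with $T$ smooth over $k$.
\end{introthm}

One would like this formula to hold over all fields. It does not.

\begin{introthm}\label{B}
Let $\chr k=2$, $a\in k\setminus k^2$ and $X=\Spec k(\sqrt a)$. There is a strictly homotopy invariant sheaf $\F$ with $Witt$-transfers such that $\Hom(WM(X),\F[1])\ne0$, although $H^1_{cdh}(X,-)=0$.
\end{introthm}

One case is not settled here: perfect fields of characteristic $2$ and $\dim X\ge4$. Our proof reduces it to local uniformization in dimensions $\le\dim X$. Resolution of singularities in positive characteristic is the subject of the preprint \cite{Ti}, which we do not use.

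To obtain theorem \ref{A} we prove two statements that hold over every field.

\begin{introthm}\label{C}
Let $p\colon X'\to X$ be a proper morphism that is an isomorphism outside a closed subscheme $Z\subset X$, and let $Z'=p^{-1}(Z)$. Then there is a distinguished triangle
$$WM(Z')\to WM(Z)\oplus WM(X')\to WM(X)\to WM(Z')[1].$$
\end{introthm}

\begin{introthm}\label{D}
Let $Z\subset X$ be the zero scheme of a function. Then the quotient $WCor_{Nis}(-,X)/WCor_{Nis}(-,Z)$ is the sheaf of Witt classes on $X-Z$ whose support has finite closure in $X$.
\end{introthm}

The text is organized as follows. Section~\ref{s:cor} introduces correspondences with quasi-finite supports. Section~\ref{s:exc} proves a precise form of theorem~\ref{D}, using algebraic surgery \cite{CDH} and the effacement method of \cite{CHK}. Section~\ref{s:mov} contains a moving lemma. It combines the subdivision of cubes of Bloch and Levine \cite{Bl,Le}, Tevelev's use of Hilbert schemes \cite{Tev}, and Suslin's generic equidimensionality \cite{Su}; the versions that we need are proved in full. In section~\ref{s:bl} the moving lemma is applied to an affine cone over $X'$, which gives theorem~\ref{C}. The scaling homotopy used there comes from \cite[Theorem 16.8]{MVW}. Theorems~\ref{A} and~\ref{B} are proved in sections~\ref{s:cdh} and~\ref{s:ex}.

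\section{$Witt$-correspondences with supports}\label{s:cor}

In this section we fix definitions and list the known facts that are used later. The letters $T,T'$ denote smooth schemes. The values of a presheaf on local rings, henselizations and function fields are its germs. For an exact category with duality, $\mathrm W$ denotes the group of symmetric spaces modulo metabolic ones.

\begin{definition}[$Proj_S(T,Y)$]
Let $S\subset T\times Y$ be a closed subset that is quasi-finite over $T$. Then $Proj_S(T,Y)$ is the exact category of coherent sheaves on $T\times Y$ that are flat over $T$ and supported in $S$. Let $\omega$ be the inverse image on $T\times Y$ of the dualizing complex $(Y\to\Spec k)^!k$. Put $D=R\mathcal Hom(-,\omega)$ and
$$h_S(T,Y)=\mathrm W(Proj_S(T,Y),D).$$
\end{definition}

By a \emph{finite part} of $S$ we mean an open subset of $S\times_TT_1$ that is finite over $T_1$, for some $T_1\to T$. The finite parts with $T_1$ \'etale over $T$ cover $S$. Since $\omega$ is the relative dualizing complex over $T$, Grothendieck duality identifies $DP$ on a finite part with the $\mathcal O_{T_1}$-linear dual of $P$, compatibly with base change. So $D$ is an exact duality on $Proj_S(T,Y)$. A symmetric isomorphism $P\to DP$ amounts to compatible unimodular symmetric forms on the finite parts, for which the functions on $Y$ are self-adjoint.

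The groups $h_S$ are covariant in $S$ and take disjoint unions to direct sums. They do not change if $T$ or $Y$ is replaced by an open subscheme over which $S$ lies. There are three further operations.

\begin{itemize}
\item[1)] \emph{Transfers.} A space $P'$ on $T'\times T$, with support $\Gamma$ finite over $T'$, sends $P$ to the direct image of $P'\otimes_{\mathcal O_T}P$ on $T'\times Y$. This sheaf is supported in the image $\Gamma\circ S$ of $\Gamma\times_TS$. On finite parts its form is defined as in the composition of $Witt$-correspondences. Base change is the case where $\Gamma$ is a graph.

\item[2)] \emph{Direct images} along $T$-morphisms $T\times Y\to T\times Y'$ that are finite on $S$. On finite parts neither the module nor the form changes. Hence direct images are functorial and commute with base change. They also commute with transfers in a variable on which the morphism does not depend.

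\item[3)] \emph{Inverse images} along $Y$-morphisms $\varphi\colon T'\times Y\to T\times Y$ for which $\varphi^{-1}(S)$ is quasi-finite over $T'$. Indeed, the inverse image of $P$ on $T'\times T\times Y$ is Cohen--Macaulay of dimension $\dim T'+\dim T$. The $\dim T$ local equations of the graph of $\varphi$ cut its support down to dimension $\le\dim T'$, so they form a regular sequence on it. Thus $L\varphi^*P$ is a Cohen--Macaulay sheaf of dimension $\dim T'$, and it is flat over $T'$. The functor $L\varphi^*$ commutes with $D$ because $\varphi$ has finite Tor-dimension. These inverse images are functorial and include base change.
\end{itemize}

Thus a family of supports that is stable under finite unions and under $S\mapsto\Gamma\circ S$ defines a presheaf with $Witt$-transfers $T\mapsto\varinjlim_Sh_S(T,Y)$.

\begin{definition}[$c$ and $c^\circ$]
The supports that are finite over $T$ define the presheaf $c(Y)=WCor(-,Y)$. Suppose that a regular function $f$ on $X$ is fixed. For an $X$-scheme $Y$ let $Y^\circ\subset Y$ be the open subscheme $f\ne0$. The supports $S\subset T\times Y^\circ$ whose closure $\bar S\subset T\times Y$ is finite over $T$ define the presheaf $c^\circ(Y)$. It is covariant for $X$-morphisms.
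\end{definition}

Let $T$ be henselian local with residue field $\kappa$. A finite $T$-scheme is a disjoint union of local schemes. So $c(Y)(T)$ and $c^\circ(Y)(T)$ are direct sums indexed by the closed points $y$ of $Y_\kappa$. Each summand depends only on a Zariski neighbourhood of the image of $y$ in $Y$, and in the case of $c$ only on a Nisnevich neighbourhood (compare \cite[\S6]{D1}). This gives

\begin{lemma}\label{MV}
The functor $c$ takes elementary Nisnevich squares to short exact sequences of Nisnevich sheaves. The functor $c^\circ$ does the same for coverings by two open subschemes.\qed
\end{lemma}

We use the following known facts.
\begin{itemize}
\item[(K1)] Nisnevich sheafification preserves $Witt$-transfers. The sheaves with $Witt$-transfers form a Grothendieck abelian category, in which $\Ext^i(c(T)_{Nis},\F)=H^i_{Nis}(T,\F)$.
\item[(K2)] If $\F$ is a homotopy invariant presheaf with $Witt$-transfers, then its germ on a local ring of $T$ injects into its germ on the function field.
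\item[(K3)] If in addition $k$ is perfect or $\chr k\ne2$, then $\F_{Nis}$ is strictly homotopy invariant.
\end{itemize}
The proof of (K1) in \cite[\S3]{D2} uses only the decomposition above, so it is valid over any field.

To get (K2) and (K3), note that a framed correspondence from $T'$ to $T$ gives a finite flat complete intersection over $T'$, with a trivialized dualizing sheaf and a map to $T$. Its residue form is a $Witt$-correspondence. In any characteristic this respects composition and takes the suspension to the identity (see \cite{HJNY}). So $\F$ is a homotopy invariant quasi-stable framed presheaf. For such presheaves (K2), and (K3) over perfect fields, are proved in \cite{GP}, completed by \cite{DP} in characteristic $2$ and by \cite{DK} for finite fields. Over imperfect fields (K3) is proved for presheaves of $\Z[1/p]$-modules in \cite[Theorem A]{Ga}. This applies for odd $p$, because $4\mathrm W(\mathbb F_p)=0$.

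A morphism of complexes of presheaves with $Witt$-transfers is called a \emph{motivic equivalence} if it becomes invertible in $\DWM$. Nisnevich local quasi-isomorphisms and $\A^1$-homotopy equivalences are examples. By (K1), for strictly homotopy invariant $\F$ we have
\begin{equation}\label{ext}
\Hom_{\DWM}(WM(X),\F[i])=\Ext^i(c(X)_{Nis},\F).
\end{equation}

\section{Excision of a closed subscheme}\label{s:exc}

This section proves the following precise form of theorem \ref{D}.

\begin{theorem}\label{exc}
Let $T$ be the henselization of a smooth variety at a point, and let $K$ be its function field.
\begin{itemize}
\item[a)] The map $c(X)(T)\to c(X)(K)$ is injective for every scheme $X$.
\item[b)] If $Z$ is the zero scheme of $f\in k[X]$, then the sequence
$$0\to c(Z)(T)\to c(X)(T)\to c^\circ(X)(T)\to0$$
is exact.
\item[c)] Let $X_1\to X$ be a nilpotent closed embedding or, if $\chr k\ne2$, any finite universal homeomorphism. Then $c(X_1)(T)\simeq c(X)(T)$.
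\end{itemize}
\end{theorem}

By the decomposition preceding lemma \ref{MV} we may assume that $X$ is affine. By passing to the limit it is enough to treat Zariski local rings. So in this section $T$ is a smooth variety that may be shrunk around a given point.

We use homological degrees, and write $C\ge n$ if $H_i(C)=0$ for $i<n$. Recall that for a family of supports $\cS$ on a noetherian ring $\Lambda$ and a bounded complex $C$,
\begin{equation}\label{loccoh}
R\Gamma_\cS(C)=\varinjlim\nolimits_{V(J)\in\cS}\RHom_\Lambda(\Lambda/J,C).
\end{equation}
The first lemma provides enough flat modules, however singular $X$ is.

\begin{lemma}\label{cover}
Let $T$ and $X$ be affine, $R=k[T]$ and $\Lambda=k[T\times X]$. Every $\Lambda$-module $M$ that is finite over $R$ is a quotient of a $\Lambda$-module that is finite and projective over $R$.
\end{lemma}

\begin{proof}
We use induction on $m=\dim X$, starting with $X=\emptyset$. Choose a finite map $X\to\A^m$ and $0\ne g\in k[x_1,\dots,x_m]$ such that $k[X]_g$ is free over $k[x]_g$. Then the schemes $V(g^N)\subset X$ have dimension $<m$.

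Choose monic polynomials $p_i\in R[x_i]$ that kill $M$. It suffices to treat $M=\Lambda/(p_1,\dots,p_m)$. The ring $R_1=R[x]/(p_1,\dots,p_m)$ is finite free over $R$, it satisfies $\Hom_R(R_1,R)\simeq R_1$, and $M_g$ is free over $(R_1)_g$. So the complex of $\Lambda$-modules $C=\RHom_R(M,R)$ has two properties: it is perfect over $R$ with Tor-amplitude in some $[-e,0]$, and $C_g$ has homology only in degree $0$.

Let $C$ be any complex with these properties, and suppose $e\ge1$. Then $R\Gamma_{V(g)}C\to C$ is surjective on $H_{-e}$. By \eqref{loccoh} there is a map $(\Lambda/J)^r[-e]\to C$ that is surjective on $H_{-e}$, where $\Lambda/J$ is finite over $R$ and is killed by a power of $g$. By induction we can replace $(\Lambda/J)^r$ by a module $P_e$ that is finite projective over $R$ and is killed by a power of $g$. The cone of $P_e[-e]\to C$ has the same two properties with $e-1$ in place of $e$.

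After $e$ steps we get a map $\RHom_R(M,R)\to P$ with $P$ finite projective over $R$. Its cone is an iterated extension of the complexes $P_j[1-j]$, $j\ge1$. The dual map $\Hom_R(P,R)\to M$ therefore has fibre $\ge0$, so it is surjective.
\end{proof}

We need higher Witt groups that work in characteristic $2$. For any closed $S\subset T\times Y$ let $\cD_S$ be the stable $\infty$-category of bounded coherent complexes supported in $S$. Put
$$\cQ(C)=\RHom(\LSym^2C,\omega).$$
Here $\LSym^2$ is the derived symmetric square, extended to all complexes as in \cite[\S3]{BM}. It is a quadratic functor with cross effect $\otimes^L$, and it commutes with inverse images. So $(\cD_S,\cQ)$ is a Poincar\'e $\infty$-category \cite{CDH} with duality $D$. We denote its $L$-groups by $L_i^S(T,Y)$.

Let $T\times Y$ be affine and let $g$ be a function on it. The quotient $\cD_S/\cD_{S\cap V(g)}$ is the corresponding category on the open subscheme $g\ne0$. The left Kan extension of $\cQ$ to the quotient is the colimit of $\cQ(C)$ along $g\colon C\to C$. Since $g$ acts on $\LSym^2C$ as $g^2$, and $\LSym^2C$ is pseudo-coherent, this colimit is $\cQ(C_g)$. So we have a Poincar\'e--Verdier sequence. By \cite[II, \S4.4]{CDH} it gives a natural long exact sequence
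\begin{equation}\label{les}
\dots\to L_i^{S\cap V(g)}\to L_i^S\to L_i^{S-V(g)}\xrightarrow{\partial}L_{i-1}^{S\cap V(g)}\to\cdots
\end{equation}

The next lemma is of the same kind as the comparison theorems in \cite[III]{CDH} and \cite{MS}. We prove it directly for our functor $\cQ$.

\begin{lemma}\label{surgery}
Let $T$ and $X$ be affine. Let $\cS$ be one of three families: the finite supports on $X$, the finite supports on $X$ that lie in $T\times Z$, or the supports on $X^\circ$ with finite closure. Then $\varinjlim_{S\in\cS}h_S\to\varinjlim_{S\in\cS}L_0^S$ is bijective.
\end{lemma}

\begin{proof}
Let $\Lambda$ be $k[T\times X]$ in the first two cases and $k[T\times X^\circ]$ in the third. Let $\cP\subset\cD$ be the unions of the categories $Proj_S\subset\cD_S$. Looking at finite parts, we see that $C\in\cP$ if and only if $C\ge0$ and $DC\ge0$.

Every module in $\cD$ is a quotient of an object of $\cP$. This follows from lemma \ref{cover}, applied to $V(f^N)$ in the second case and to an extension of the module in the third. Together with \eqref{loccoh} it shows that for any $C\in\cD$ and $n$ there is a map $P[n]\to C$, with $P\in\cP$, that is surjective on $H_n$.

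\step{Vanishing of obstructions}
For a contravariant functor $G$ on modules, call the groups $\varinjlim_{V(J)\in\cS}G((\Lambda/J)^r)$ its \emph{stalks}. If they vanish, then each element of $G(P)$ dies on some surjection $P'\to P$ in $\cP$.

For every $J$ there is a smaller $J'$ such that $\Lambda/J'\to\Lambda/J$ factors through an object of $\cP$. By \eqref{loccoh}, $\Omega=R\Gamma_\cS(\omega)$ is therefore a module in degree $0$. It follows that $\pi_0\cQ(P)=\Hom(\Sym^2P,\Omega)$ is the group of symmetric forms on $P$.

Let $t_j,s_j,e_j$ be the stalks of $\Ext^j(-,\omega)$ composed with the derived tensor, symmetric and exterior square, respectively. Applying \eqref{loccoh} twice gives $t_j=0$ for $j>0$. We claim that $s_j=0$ for $j>0$. If $\chr k\ne2$, then $s_j$ is a summand of $t_j$.

Let $\chr k=2$ and let $\phi$ be the Frobenius of $\Lambda$. The stalks of $\Ext^j(L\phi^*(-),\omega)$ are $H^j_\cS(\phi_*\omega)^r$, which vanish for $j>0$. For free $M$ there are natural exact sequences
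$$0\to\wedge^2M\to M\otimes M\to\Sym^2M\to0,\qquad 0\to\phi^*M\to\Sym^2M\to\wedge^2M\to0.$$
They give two long exact sequences of stalks. The parts in degree $0$ are short exact, since they result from applying $\Hom(-,\Omega)$ to these split sequences for $M=\Lambda^r$. Hence $s_1=0$, and for $j\ge1$ we have $s_{j+1}\simeq e_j\subset s_j$. The claim follows.

As for any quadratic functor, there are fibre sequences \cite[I, \S1.1]{CDH}
$$\cQ(M[1-n])[1]\to\cQ(M[-n])\to\RHom(M\otimes^LM,\omega)[2n].$$
By induction on $n\ge0$ we conclude that
\begin{equation}\label{eff}
\text{the stalks of }M\mapsto\pi_i\cQ(M[-n])\text{ vanish for }i<n.
\end{equation}

\step{Surjectivity}
Let $(C,q)$ be a Poincar\'e object with $C\ge-n$, $n\ge1$. Choose $P[-n]\to C$ surjective on $H_{-n}$. By \eqref{eff} we may assume that $q$ is null-homotopic on $P[-n]$. Algebraic surgery \cite[II, \S2.4]{CDH} gives a cobordant object $\fib(C/P[-n]\to DP[n])$, which is $\ge1-n$. Repeating this, we reach a self-dual object that is $\ge0$, that is, a space in $\cP$.

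\step{Injectivity}
Let $(P,q)$ be a space in $\cP$ with zero class in $L_0$. It has a Lagrangian $L\to P$ in $\cD$. Put $N=\fib(L\to P)\simeq DL[-1]$. The two null-homotopies of $q|_N$ define an element of $\pi_1\cQ(N)$.

Suppose that $N\ge-n$ with $n\ge2$. By \eqref{eff} there is a map $P_1[-n]\to N$, surjective on $H_{-n}$, on which this element vanishes. This is a surgery datum $(P_1[-n]\to0)$ on the pair $(L\to P)$. The surgery yields a new Lagrangian of $P$, for which $N$ is replaced by $\fib(N/P_1[-n]\to DP_1[n-1])\ge1-n$. So we may assume that $N\ge-1$. Then $DL\ge0$ and $L\ge-1$.

Now choose $M=P_1[-1]\to L$ surjective on $H_{-1}$. Then $L/M\in\cP$. Perform surgery on $P$ along $M$, using the null-homotopy given on $L$. The trace $M^\perp=\fib(P\to DM)$ is an extension of $P$ by $DP_1$. The result $P'=M^\perp/M$ is an extension of $P_1$ by $M^\perp$. So both lie in $\cP$. Finally, $M^\perp$ is a Lagrangian of $P'\perp(-P)$, and $L/M$ is a Lagrangian of $P'$. Hence $[P]=[P']=0$ in $\mathrm W(\cP)$.
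\end{proof}

\begin{lemma}\label{efface}
Let $S\subset T\times X$ be finite over $T$ and lie over a closed subset of codimension $\ge r\ge1$. After shrinking $T$ around a given point, there is a finite $S'\supset S$, lying over a closed subset of codimension $\ge r-1$, such that all the maps $L_i^S(T,X)\to L_i^{S'}(T,X)$ are zero.
\end{lemma}

\begin{proof}
Let $\Delta\subset T$ be the image of $S$. We apply Gabber's presentation lemma (\cite[Theorem 3.1.1]{CHK}, and \cite{HK} for finite fields). After shrinking $T$, it gives an \'etale map $e\colon T\to\A^1\times T_0$ with $T_0$ smooth, such that $\Delta$ is finite over $T_0$, $e|_\Delta$ is a closed embedding, and $e^{-1}e(\Delta)=\Delta$. Let $S_0\subset T_0\times X$ be the image of $S$, and put $S'=T\times_{T_0}S_0$.

On $\PP^1\times T_0\times X$ define $\cQ$ using $\omega(-\infty)$ in place of $\omega$. The set $S$ is closed in this scheme. By \'etale excision, the inverse image to $T\times X$ is an equivalence on $\cD_S$ that preserves $\cQ$. So our map factors through the $L$-groups of $\cD_{\PP^1\times S_0}$, and it suffices to show that these vanish.

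Let $\pi$ be the projection along $\PP^1$. The category $\cD_{\PP^1\times S_0}$ has a semi-orthogonal decomposition into $\pi^*\cD_{S_0}$ and $\pi^*\cD_{S_0}(-1)$, and the duality interchanges the two parts. Moreover $\cQ$ vanishes on $\pi^*\cD_{S_0}$, because $R\pi_*\mathcal O(-1)=0$. So, for any shift of $\cQ$, every Poincar\'e object $C$ has the Lagrangian $\pi^*R\pi_*C\to C$.
\end{proof}

\begin{proof}[Proof of theorem \ref{exc}]
Over the field $K$ the usual d\'evissage by maximal isotropic submodules gives
\begin{equation}\label{field}
c(X)(K)\simeq\bigoplus\nolimits_y\mathrm W(K(y)),
\end{equation}
where $y$ runs through the closed points of $X_K$.

\step{Point a)}
If a class in $h_S(T,X)$ vanishes over $K$, then it vanishes in $h_S(T_g,X)$ for some $0\ne g\in k[T]$. By \eqref{les} its image in $L_0^S$ comes from $L_0^{S\cap V(g)}$. By lemmas \ref{efface} and \ref{surgery} the class is locally zero in $c(X)$.

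\step{Nilpotent embeddings}
Injectivity follows from a) and \eqref{field}. Let $P$ be a space in $Proj_S(T,X)$. Take a maximal isotropic submodule of $P_K$ and let $N$ be its intersection with $P$. Since $P/N$ is torsion free over $T$, it is flat outside a set $V(g,h)\subset T$ of codimension $\ge2$, where $g\ne0$. Outside this set $P$ is Witt equivalent to $P_1=N^\perp/N$, which is a sheaf on $X_1$.

Let $x\in L_0^S(T_g,X_1)$ be the class of $P_1$. Since $P_1$ is defined over $T_h$, the class $\partial x$ vanishes over $T_h$. So it comes from supports over $V(g,h)$. By lemma \ref{efface} with $r=2$, it vanishes locally on $T$ once we add a finite support lying over some $V(g')$, $g'\ne0$. By the naturality of \eqref{les}, the restriction of $x$ to $T_{gg'}$ extends to $T$. By lemma \ref{surgery} the extension is an element of $c(X_1)(T)$. Its image in $c(X)$ agrees with $[P]$ over $K$, hence locally on $T$ by a).

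\step{Point b)}
Over a dense open subset of $T$, the set $S\cap V(f)$ is open and closed in $S$. So an element of the kernel of $L_i^{S\cap V(f)}\to L_i^S$ vanishes over some $T_g$. By \eqref{les} and lemma \ref{efface} it vanishes locally after enlarging its support. The support $S'$ constructed in that lemma still lies in $V(f)$.

Hence, in the limit over $S$ and over the neighbourhoods of our point, the sequence \eqref{les} for the function $f$ breaks into short exact sequences. By lemma \ref{surgery} the one in degree $0$ is
$$0\to\varinjlim\nolimits_Nc(V(f^N))\to c(X)\to c^\circ(X)\to0.$$
Its first term equals $c(Z)$ by the previous step.

\step{Universal homeomorphisms}
Let $\chr k\ne2$. A finite purely inseparable extension $E'/E$ of fields over $k$ has odd degree. So there is a functional $s\colon E'\to E$ whose Scharlau transfer satisfies $s_*\langle1\rangle=\langle1\rangle$. Every element of $E'$ is a square times an element of $E$, so $\mathrm W(E)\to\mathrm W(E')$ is surjective, and $s_*$ is its inverse. With \eqref{field} and a), this proves injectivity in c).

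For surjectivity we use noetherian induction on $X$, and we may assume that $X$ and $X_1$ are reduced. Choose $f$ such that $X^\circ$ is integral, $X_1^\circ\to X^\circ$ is finite free, and a functional with $s_*\langle1\rangle=\langle1\rangle$ exists over $X^\circ$. The tensor product with $k[X_1^\circ]$, equipped with the form $s(xy)$, is then a right inverse to $c^\circ(X_1)\to c^\circ(X)$. Now apply b) and the induction hypothesis for $V(f)$.
\end{proof}

\section{Moving of quasi-finite supports}\label{s:mov}

Let $Y$ be an affine scheme, $X\subset Y$ a closed subscheme and $Y^\circ\subset Y$ an open one. Let $\cB(T)$ consist of the closed sets $S\subset T\times Y^\circ$ such that $S$ is quasi-finite over $T$ and $\bar S\cap(T\times X)$ is finite over $T$. Let $\cA(T)\subset\cB(T)$ consist of those for which $\bar S$ is quasi-finite too. The closure of $\Gamma\circ S$ lies in $\Gamma\circ\bar S$, so these families define presheaves $A$ and $B$ with $Witt$-transfers.

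\begin{theorem}\label{moving}
The map $A\to B$ is a motivic equivalence.
\end{theorem}

\begin{proof}
Let $Q$ be its kernel or its cokernel. We show that $Q=0$ in $\DWM$. Let $Q_{S,S'}$ be the kernel, respectively the cokernel, of $h_S\to h_{S'}$. Then $Q(T)$ is the direct limit of these groups over $S\subset S'$ with $S\in\cA(T)$ and $S'\in\cB(T)$. If $S'\in\cA(T)$, then $Q_{S,S'}$ maps to zero in $Q(T)$.

\step{Reduction to cubes over a field}
The faces of $\A^m$ are defined by equations $s_i=0$ or $s_i=1$. Let $N_mQ(T)\subset Q(T\times\A^m)$ consist of the elements vanishing on all the faces $s_i=0$, with the differential $d=\sum(-1)^i(\cdot)|_{s_i=1}$. Let $N'_mQ\subset N_mQ$ consist of those that also vanish on $s_i=1$ for $i<m$.

In both complexes the terms of positive degree are $\A^1$-contractible by $s_m\mapsto\lambda s_m$. Their homology presheaves are homotopy invariant: for a cycle $x(\lambda)$, regard $\lambda$ as a new last coordinate in $x(\lambda)-x(0)$. So both complexes are the $\A^1$-localization of the presheaf $Q$, and $N'_*Q\subset N_*Q$ is a quasi-isomorphism. By (K2) it suffices to prove the following claim for function fields $K$ of positive transcendence degree:
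\begin{center}
\emph{if $a\in Q(\A^n_K)$ vanishes on all proper faces, then $a$ is a boundary in $N_*Q(K)$.}
\end{center}

From now on we work over the infinite field $K$. All the constructions spread out over a smooth model of $K$. For $n=0$ we have $\cA=\cB$, so let $n\ge1$. Represent $a$ in $Q_{S,S'}$. Add to $S$ and $S'$ finitely many supports lying over faces, so that $a|_F$ is already zero in $Q_{S|_F,S'|_F}$ for each proper face $F$.

\step{Subdivision}
Fix $b\in(K\setminus\{0,1\})^n$ and let $t_i$ be the coordinates on $\A^n$. To an orthant of $\mathbb R^n$ with signs $\epsilon_i$ attach the coordinates $\tau_i=t_i$ if $\epsilon_i=1$, and $\tau_i=1-t_i$ if $\epsilon_i=-1$. For nonzero vectors $u=(u_1,\dots,u_m)$ in $\Z^n$ lying in a common closed orthant, define
$$\sigma_u\colon\A^m\to\A^n,\qquad\tau(\sigma_u(s))=\tau(b)\cdot s^u,\qquad(s^u)_i=\prod\nolimits_js_j^{|u_{ji}|}.$$
This does not depend on the choice of the orthant. The face $s_j=0$ is mapped into a proper face of $\A^n$, and the restriction to $s_j=1$ omits $u_j$. Let $\mathcal K_m$ be the free abelian group on such $m$-tuples, $m\ge0$, with the alternating sum of omissions as differential. Then $u\mapsto\sigma_u^*a$ is a chain map $\mathcal K_*\to N_*Q(K)$.

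Let $e_i$ be the standard basis. The cycle $z_0=\sum_\epsilon\epsilon_1\cdots\epsilon_n\,(\epsilon_1e_1,\dots,\epsilon_ne_n)$ maps to the homology class of $a$. To see this, put $I=\Z[\A^1]/\Z[\{0,1\}]$, so that $a$ is a map of presheaves $I^{\otimes n}\to Q$. The group $H_1N_*I(K)$ injects into $\Z[\{0,1\}]$ by the connecting map. The cycles $[s]$ and $[b_is]-[1-(1-b_i)s]$ have the same image there, so they are homologous. Their external products are then homologous too, as required.

Let $\Sigma$ be a rational simplicial fan subdividing the orthants. Choose a lattice vector on each ray, and order the rays. The maximal cones give a fundamental cycle $z_\Sigma=\sum\pm u\in\mathcal K_n$. The tuples lying in a fixed nonzero face of an orthant span an acyclic subcomplex of $\mathcal K_*$. By the acyclic carrier theorem $z_\Sigma$ is homologous to $z_0$. So $a$ is homologous to
$$z=\sum\pm\,\sigma_u^*a.$$

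\step{Choice of the fan}
We choose $\Sigma$ and $b$ such that, for every maximal cone $u$ and every face $F\subset\A^n$,
\begin{equation}\label{proper}
\dim\big(\overline{\sigma_u^{-1}(S')}\cap(F\times Y)\big)\le\dim F.
\end{equation}
Fix an orthant and use the coordinates $\tau$. For $E\subset\{1,\dots,n\}$ let $\pi_E\colon\Gm^n\to\A^n$ replace the coordinates in $E$ by zero. The union of the sets $\pi_E^{-1}(S')\subset\Gm^n\times Y^\circ$ is quasi-finite over $\Gm^n$. Let $\Pi$ be its closure in $\mathbf P=(\PP^1)^n\times\bar Y$, where $\bar Y$ is a projective closure of $Y$. Then $\dim\Pi\le n$.

The torus $\Gm^n$ acts linearly on a projective space containing the relevant Hilbert scheme of $\mathbf P$. So the orbit map $g\mapsto[g^{-1}\Pi]$ has the form $[\sum\chi(g)v_\chi]$, for finitely many characters $\chi$ and nonzero weight vectors $v_\chi$. Choose $\Sigma$ so fine that, on each of its cones in this orthant, the minimum of the linear functions $w\mapsto\sum\chi_i|w_i|$ is attained by a single $\chi$. Dividing by that character, we see that $s\mapsto[(s^u)^{-1}\Pi]$ extends from $\Gm^n$ to $\A^n$. Hence the closure $\Xi\subset\A^n\times\mathbf P$ of the set $\{(s,x):s\in\Gm^n,\ s^ux\in\Pi\}$ has fibres of dimension $\le n$ over $\A^n$.

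Let $(s,g,y)\in\A^n\times\Gm^n\times Y^\circ$ satisfy $(gs^u,y)\in S'$. Let $E$ be the set of zero coordinates of $s^u$. If $s'$ is obtained from $s$ by replacing its zero coordinates by arbitrary nonzero values, then $\pi_E(gs'^u)=gs^u$. So $(s',g,y)\in\Xi$, and in the limit $(s,g,y)\in\Xi$.

Thus $\overline{\sigma_u^{-1}(S')}$ lies in the fibre of $\Xi$ over $g=\tau(b)$. The part of $\Xi$ over $F$ has dimension $\le\dim F+n$, so its fibre over a general $g$ has dimension $\le\dim F$. There are finitely many cones and faces, so \eqref{proper} holds for general $b$.

Put $S_n=\bigcup\sigma_u^{-1}(S)$, $S'_n=\bigcup\sigma_u^{-1}(S')$ and $\Theta_n=\overline{S'_n}$. For $m<n$ let $S_m\subset S'_m\subset\Theta_m\subset\A^m\times Y$ be the unions of the restrictions of these sets to all $m$-dimensional faces, each identified with $\A^m$. Then:
\begin{itemize}
\item $S_m\in\cA(\A^m)$ and $S'_m\in\cB(\A^m)$;
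\item $\dim\Theta_m\le m$, and $\Theta_m\cap(\A^m\times X)$ is finite over $\A^m$;
\item $z\in Q_{S_n,S'_n}$, and the relations $z|_{s_i=0}=0$, $dz=0$ hold in $Q_{S_{n-1},S'_{n-1}}$.
\end{itemize}

\step{Generic homotopy}
We construct maps $\Phi_m\colon\A^1\times\A^m\times Y\to\A^m$ for $0\le m\le n$ such that
\begin{itemize}
\item[1)] $\Phi_m(\lambda,s,y)=s$ if $\lambda=0$ or $y\in X$;
\item[2)] $\Phi_m$ restricts to $\Phi_{m-1}$ on each face of codimension one;
\item[3)] for each geometric point $(\lambda,s)$ with $\lambda\ne0$, only finitely many $y$ satisfy $(\Phi_m(\lambda,s,y),y)\in\Theta_m$.
\end{itemize}
The case $m=0$ holds because $\dim\Theta_0\le0$. Given $\Phi_{m-1}$, linear interpolation between opposite faces gives a map $\Psi$ satisfying 1) and 2). Put $r=m+2$. Choose a finite-dimensional subspace $H$ of the ideal of $X$ whose elements take arbitrary values at any $r$ distinct geometric points of $Y-X$. We look for $\Phi_m$ in the form
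$$\Phi_m=\Psi+\delta\cdot\xi(y),\qquad\delta=\lambda\prod s_i(1-s_i),\qquad\xi\in H^m.$$
Conditions 1) and 2) hold for any $\xi$. Condition 3) holds on proper faces by induction, and only finitely many $y\in X$ can occur in it.

Consider the set of tuples $(\lambda,s,\xi,y_1,\dots,y_r)$ such that $\delta\ne0$, the $y_i\in Y-X$ are distinct, and $(\Phi_m(\lambda,s,y_i),y_i)\in\Theta_m$ for all $i$. It maps to $\A^{m+1}\times\Theta_m^r$, and the nonempty fibres are affine subspaces of codimension $mr$ in $H^m$. So it has dimension $\le m+1+\dim H^m$. Over a triple $(\lambda,s,\xi)$ with $\delta\ne0$ violating 3), its fibre has dimension $\ge r$. Hence these triples form a constructible set of dimension $<\dim H^m$, and a general $\xi$ satisfies 3).

\step{End of the proof}
Let $\varphi_m=(\Phi_m,pr_Y)$. By 1) and 3), the set $\varphi_m^{-1}(\Theta_m)$ is quasi-finite over $\lambda\ne0$, and its intersection with $\A^{m+1}\times X$ is finite over $\A^{m+1}$. At $\lambda=0$ the map $\varphi_m$ is the identity. It follows that $\varphi_m^{-1}(S_m)\in\cA$ and $\varphi_m^{-1}(S'_m)\in\cB$, and that the restriction of $\varphi_m^{-1}(S'_m)$ to $\lambda=1$ is in $\cA$.

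So $w=\varphi_n^*z\in Q(\A^{n+1})$ is defined, with $w|_{\lambda=0}=z$ and $w|_{\lambda=1}=0$. By 2),
$$w|_{s_i=0}=\varphi_{n-1}^*(z|_{s_i=0})=0,\qquad\sum(-1)^iw|_{s_i=1}=\varphi_{n-1}^*(dz)=0.$$
After the substitution $\lambda\mapsto1-\lambda$ we get $w\in N_{n+1}Q(K)$ and $dw=-z$.
\end{proof}

\section{The blow-up triangle}\label{s:bl}

In this section theorem \ref{C} is deduced from the following case.

\begin{theorem}\label{cone}
Let $X$ be affine and $f\in k[X]$. Let $p\colon X'\to X$ be a projective morphism that is an isomorphism over $U=X^\circ$. Then $p_*\colon c^\circ(X')\to c^\circ(X)$ is a motivic equivalence.
\end{theorem}

\begin{proof}
For a $U$-scheme $Y$, consider the supports $S\subset T\times Y$ that are finite over $T\times U$ and whose image has finite closure in $T\times X$. They define a presheaf $G(Y)$, covariant in $Y$. We have $G(U)=c^\circ(X)$, and there are natural maps $c^\circ(Y)\to G(Y^\circ)$ for $X$-schemes $Y$. Base change to $T\times\A^1$, followed by the direct image, shows that $c^\circ$ and $G$ preserve $\A^1$-homotopies over $X$ and over $U$, respectively.

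\step{The cone}
Embed $X'$ in $X\times\PP^N$, and let $\mathbb M$ be the space of square matrices of size $N+1$. Let $V\to X'$ be the vector bundle of matrices whose image lies in the tautological line. The map $V\to X\times\mathbb M$ is proper, and it is a closed embedding over $\mathbb M-0$. Let $C$ be the union of its scheme-theoretic image and $X=X\times0$. Then $C$ is affine, and $C^\times=C-X$ is the complement of the zero section in $V$.

Scaling contracts $C$ onto $X$. Hence both maps $c^\circ(C)\to G(C^\circ)\to c^\circ(X)$ are motivic equivalences.

Let $J\subset C^\times$ be the subscheme of matrices of trace $1$. This is Jouanolou's torsor over $X'$, and it is a vector bundle over each affine open subscheme. So $G(J^\circ)\to c^\circ(X)$ is a motivic equivalence. By lemma \ref{MV}, so is $c^\circ(J)\to c^\circ(X')$.

\step{Pushing supports to infinity}
Let $\cA\subset\cB$ be the families of section \ref{s:mov} for $X\subset C\supset C^\circ$. Define $\cA_0\subset\cA$ by the condition $\bar S\cap(T\times X)=\emptyset$, and $\cB_0\subset\cB$ by $S\cap(T\times X)=\emptyset$. We claim that the corresponding presheaves $A_0$ and $B_0$ are $\A^1$-contractible.

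For $S$ in either family put $\tilde S=\{(t,\lambda,y):(t,\lambda y)\in S\}\subset T\times\A^1\times C^\circ$. Its closure lies in the analogous preimage of $\bar S$, so $\tilde S$ belongs to the same family. It lies over $\lambda\ne0$, where it is the image of $S\times\Gm$ under $y\mapsto\lambda^{-1}y$. This gives a natural map $h_S(T,C^\circ)\to h_{\tilde S}(T\times\A^1,C^\circ)$. It is the identity at $\lambda=1$ and zero at $\lambda=0$, which proves the claim.

Let $T$ be henselian local and $S\in\cA(T)$. Then $\bar S$ is the disjoint union of a part finite over $T$ and a part with empty closed fibre. The intersection of the second part with $T\times X$ is finite over $T$, hence empty. Therefore
$$A(T)=c^\circ(C)(T)\oplus H,\qquad A_0(T)=c^\circ(C^\times)(T)\oplus H$$
with the same group $H$. So $0\to c^\circ(C^\times)\to c^\circ(C)\oplus A_0\to A\to0$ is exact as a sequence of Nisnevich sheaves. By the claim and theorem \ref{moving}, the outer rectangle of the commutative diagram
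$$\xymatrix{
c^\circ(C^\times)\ar[r]^-{\beta}\ar[d]&G(C^{\times\circ})\ar[r]\ar[d]&B_0\ar[d]\\
c^\circ(C)\ar[r]^-{\sim}&G(C^\circ)\ar[r]&B
}$$
is homotopy cartesian in $\DWM$.

\step{The inverse morphism}
Let $\Phi$ be the complex $[G(C^\circ)\oplus B_0\to B]$ in degrees $0,-1$. The right square gives a map $j\colon G(C^{\times\circ})\to\Phi$, and we have shown that $j\beta$ is a motivic equivalence. Put
$$r=(j\beta)^{-1}j\colon G(C^{\times\circ})\to c^\circ(C^\times).$$
Then $r\beta=id$. Also $r$ commutes with the projections to $c^\circ(X)$, since both projections factor through $\Phi$. Define
$$\rho\colon c^\circ(X)\xleftarrow{\sim}G(J^\circ)\to G(C^{\times\circ})\xrightarrow{r}c^\circ(C^\times)\to c^\circ(X').$$
The second property of $r$ gives $p_*\rho=id$. The first one shows that $\rho p_*$ and the identity agree after composition with the equivalence $c^\circ(J)\to c^\circ(X')$. So $\rho p_*=id$.
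\end{proof}

\begin{proof}[Proof of theorem \ref{C}]
We have to show that the map from the cone of $c(Z')\to c(X')$ to the cone of $c(Z)\to c(X)$ is a motivic equivalence.

First let $p$ be projective. By lemma \ref{MV} we may assume that $X$ is affine and $Z=V(f_1,\dots,f_r)$. The square for $Z\subset X$ is the composition of the squares for $Z\subset V(f_1)$ and $V(f_1)\subset X$. So by induction we may assume that $r=1$. Then theorem \ref{exc}.b) identifies our map with the map of theorem \ref{cone}.

In general there is a blow-up $X''\to X$ with centre supported in $Z$ that factors through $X'$ \cite[Tag 081T]{St}. Both $X''\to X$ and $X''\to X'$ are projective, so the result for them gives the result for $p$.
\end{proof}

\section{Representability of cdh cohomology}\label{s:cdh}

We say that $k$ has \emph{local uniformization in dimensions $\le d$} if the following holds. For any integral scheme $Y$ of dimension $\le d$, every valuation ring of $k(Y)$ with a centre on $Y$ has a centre on some smooth birational model $Y_1\to Y$. For perfect $k$ and $d=3$ this is a theorem of Cossart and Piltant \cite{CP}. So theorem \ref{A} is contained in the next statement.

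\begin{theorem}\label{main}
The conclusions of theorem \ref{A} hold for all $X$ if $\chr k\ne2$. They also hold if $k$ is perfect and has local uniformization in dimensions $\le d=\dim X$.
\end{theorem}

\begin{proof}
Let $I^\bullet$ be an injective resolution of $\F$ in sheaves with $Witt$-transfers, and put $\mathcal R(Y)=\Hom(c(Y),I^\bullet)$. This is a complex of presheaves on all schemes. By (K3) and \eqref{ext},
$$H^i\mathcal R(Y)=\Hom_{\DWM}(WM(Y),\F[i]),\qquad H^0\mathcal R=\F^\natural.$$

\step{Descent}
By lemma \ref{MV} and theorem \ref{C}, the complex $\mathcal R$ takes Nisnevich squares and abstract blow-up squares to homotopy cartesian squares. By Voevodsky's criterion \cite{V2} it satisfies cdh descent. So $\F^\natural$ is a cdh sheaf, and there is a spectral sequence
$$H^j_{cdh}(X,\mathcal H^i)\Rightarrow H^{i+j}\mathcal R(X),$$
where $\mathcal H^i$ is the cdh sheaf associated with $H^i\mathcal R$. It remains to show that the terms with $i>0$ vanish.

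\step{Characteristic different from $2$}
The henselian valuation rings form a conservative family of points for the cdh topology \cite{GK}. Let $\mathcal O$ be one of them, with a map $\Spec\mathcal O\to Y$, and let $x\in H^i\mathcal R(Y)$, $i>0$. We show that $x$ vanishes in the stalk at $\mathcal O$. We may assume that $Y$ is integral and affine and that the map is dominant.

Apply Temkin's inseparable local uniformization \cite[Theorem 1.3.2]{Tem} to $\mathcal O\cap k(Y)$. It allows us to replace $Y$ by a normal model whose normalization $Y_1$ in some finite purely inseparable extension of $k(Y)$ is smooth over a finite purely inseparable extension $l$ of $k$. Choose a power $q$ of the exponential characteristic with $l^q\subset k$. Let $Y_2$ be the base change of $Y_1$ along $l\to k$, $t\mapsto t^q$. Then $Y_2$ is smooth over $k$, and we have finite universal homeomorphisms of $k$-schemes
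$$Y\leftarrow Y_1\to Y_2,$$
the second of which is given by $y\otimes t\mapsto y^qt$.

These maps identify the small Nisnevich sites. By theorem \ref{exc}.c) they also identify the restrictions of $\mathcal R$ to these sites. By (K1), $H^i\mathcal R(Y_2)=H^i_{Nis}(Y_2,\F)$. So $x$ vanishes on a Nisnevich covering of $Y$, and $\Spec\mathcal O$ lifts to this covering. Thus $\mathcal H^i=0$.

\step{The case of local uniformization}
Here the same argument applies with $Y=Y_1=Y_2$, provided that $\dim Y\le d$. Every cdh covering of a scheme of dimension $\le d$ is refined by a composition of coverings that come from Nisnevich or abstract blow-up squares of schemes of dimension $\le d$; see \cite[Lecture 12]{MVW}. So $\mathcal H^i$ vanishes on such schemes for $i>0$.

Suppose that $j>0$ and that $H^{j-1}_{cdh}(-,\mathcal H^i)$ vanishes on them. By the Mayer--Vietoris sequences, restriction along the coverings above is injective on $H^j_{cdh}(-,\mathcal H^i)$. Every class dies on some covering, so this group vanishes too. By induction $H^j_{cdh}(X,\mathcal H^i)=0$ for all $j$.

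\step{Description of $\F^\natural$}
Let $k$ be perfect and $\chr k\ne2$. By theorem \ref{exc}.c), $\F^\natural$ is a sheaf for the topology generated by cdh coverings and finite universal homeomorphisms. Now $l=k$, so the argument above shows that every scheme is covered by smooth schemes in this topology. By the comparison lemma for sites, $\F^\natural$ is the right Kan extension of its restriction $\F$ to $Sm_k$.
\end{proof}

\section{Imperfect fields of characteristic $2$}\label{s:ex}

Here we construct the sheaf of theorem \ref{B}. Let $l=k(\sqrt a)$ and $X=\Spec l$. Every cdh covering of $X$ has a section, so $H^1_{cdh}(X,-)=0$.

\begin{proof}[Proof of theorem \ref{B}]
Let $M$ be the sheaf $T\mapsto\mathcal O(T_l)^\times$. Since $T_l$ is reduced, squaring maps $M$ isomorphically onto a subsheaf $M^2\subset\Gm\subset M$. Put $\F=\Gm/M^2$. We have $H^i_{Nis}(T,M)=H^i_{Nis}(T_l,\Gm)$. So $\Gm$ and $M$ are strictly homotopy invariant, and hence so is $\F$.

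\step{The extension}
A space $P$ from $T'$ to $T$ acts on $M$ by $z\mapsto\det(z\mid P\otimes_kl)$. This action respects composition and preserves $\Gm$. Metabolic spaces act by maps into $M^2$. So
\begin{equation}\label{extension}
0\to\F\to M/M^2\to M/\Gm\to0
\end{equation}
is an exact sequence of sheaves with $Witt$-transfers. For a unit $w$, the correspondence $\langle w\rangle$ acts on these sheaves as the identity.

A nonzero functional $l\to k$ identifies $c(X)(T)$ with $\mathrm W(T_l)$. The determinant of the Gram matrix defines a homomorphism $\det\colon c(X)\to M/\Gm$. It commutes with transfers. Indeed, the transfer of a form $q$ of rank $r$ along $P$ has determinant $\det(P)^r\cdot\det(\det q\mid P\otimes_kl)$, and the first factor lies in $\Gm$.

The inverse image of \eqref{extension} along $\det$ is an element of $\Ext^1(c(X)_{Nis},\F)$. By \eqref{ext} it suffices to show that this element is not zero.

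\step{The extension does not split}
Suppose that $\psi\colon c(X)\to M/M^2$ lifts $\det$ and commutes with transfers. Let $T\subset\A^2$ and $C\subset\PP^1$ be the open subschemes $u^2+av^2\ne0$. Then $T\to C$ is the $\Gm$-torsor of $\mathcal O(-1)$. It is nontrivial, because $\mathcal O(-1)$ generates $\Pic(C)=\Z/2$.

Put $z=u+v\sqrt a\in M(T)$ and $\theta=z\cdot\psi(\langle z\rangle)^{-1}\in\F(T)$. On $\Gm\times T$ we have $\psi(\langle wz\rangle)=\psi(\langle z\rangle)$, since $\psi$ commutes with $\langle w\rangle$. Hence $\theta(wu,wv)=w\,\theta(u,v)$. So $\theta$ trivializes the $\F$-torsor on $C$ induced by $T$.

On the other hand $H^1_{Nis}(C,M^2)=\Pic(C_l)=\Pic(\A^1_l)=0$. Therefore $\Pic(C)\to H^1_{Nis}(C,\F)$ is injective, which is a contradiction.
\end{proof}

\end{document}
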